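\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{deff}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\npa}{\vskip3mm\refstepcounter{theorem}\noindent{\bf\thetheorem}\;\;}
\newcommand{\proof}{\vskip2mm\noindent{\bf Proof.}~}
\newcommand{\proofof}[1]{\vskip4mm\noindent{\bf Proof of Theorem \ref{#1}}\vskip2mm\noindent}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cI}{{\cal I}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\gf}{\varphi}
\newcommand{\e}{\epsilon}

\begin{document}

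\begin{center}
{\bf\Large Finiteness and vanishing theorems\\[1mm] for characteristic classes of Q-bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip3mm

{\small\noindent{\bf Abstract:} Kotov and Strobl extended the Chern-Weil
construction to Q-bundles, whose structure groups are in general
infinite-dimensional. We show that on spheres the resulting theory is as small as
that of a compact Lie group. If the fiber has degree $p$, then above degree
$p+1$ the transgressive classes of odd degree vanish on spheres, and the number
of independent ones is at most half the dimension of any leaf of the fiber plus
the rank of its isotropy. This bound is sharp. It applies in particular to the
classes attached to AKSZ sigma models. The characteristic 3-class of Hamiltonian
Poisson fibrations turns out to be zero for every fiber and over every base.
The same argument yields a coupling Dirac structure on every such fibration and
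extends Thurston's construction of symplectic forms to Poisson fibers.}

\section{Introduction}

\npa By a Qp-manifold, $p\ge1$, we mean a finite-dimensional graded manifold with
local coordinates of degrees $0,\dots,p$ and a homological vector field $Q$.
Kotov and Strobl \cite{KS} found that such an object $\cF$ can take the place of
the Lie algebra in Chern-Weil theory. Principal bundles are replaced by
Q-bundles $\cM\to T[1]N$ with fiber $\cF$. Connections are replaced by sections
which need not respect $Q$, called gauge fields. Invariant polynomials are
replaced by basic cocycles $\eta$ in the Weil algebra $\Omega(\cF)$. These data
determine a class in $H^\bullet(N,\R)$.

\npa\label{examples} The following examples should be kept in mind.

\vskip2mm\noindent (1) For $\cF=\g[1]$, with $\g$ compact and semisimple, one
recovers the classical theory. By the theorems of Hopf and Chevalley, exactly
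$\rk\g$ independent classes are visible on spheres, all of even degree.

\vskip2mm\noindent (2) For $\cF=\R[p]$ with $Q=0$ a gauge field is a collection of
local $p$-forms. Its class is an arbitrary element of $H^{p+1}(N,\R)$.

\vskip2mm\noindent (3) A PQ-manifold is a Qp-manifold with a $Q$-invariant
symplectic form $\omega$ of degree $p$. If the holonomy is Hamiltonian, $\omega$
gives a canonical class in $H^{p+2}(N,\R)$. Locally it is represented by the
differential of the Lagrangian of the AKSZ sigma model \cite{AKSZ}. These are the
main new classes of \cite{KS}.

\vskip2mm\noindent (4) For $p=1$ the previous example is $T^*[1]P$, with $P$ a
Poisson manifold. One gets a 3-class for Hamiltonian Poisson fibrations. It is
announced in \cite{KS} as the obstruction to lifting the structure group from
Hamiltonian functions modulo constants to Hamiltonian functions.

\npa The construction leaves open how many of these classes are non-zero.
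Once the body of $\cF$ has positive dimension, the holonomy may be
infinite-dimensional, and there is no evident reason for either parity or
finiteness. Our first result is that both properties survive.

The body of $\cF$ is partitioned into leaves, and each point $x$ has an isotropy
Lie algebra $\g_x$. Let $O$ be the leaf through $x$, let $G_x$ be the simply
connected group of $\g_x$, and let $K_x\subset G_x$ be a maximal compact
subgroup. Put
\begin{equation}\label{r}
r(x)=\left\lfloor\tfrac12\dim O\right\rfloor+\rk K_x\;.
\end{equation}
Call $\eta$ transgressive if it is exact in the Weil algebra and has no function
component. Such cocycles give the zero class for trivial bundles and for flat
gauge fields; those of the examples above are of this kind. We prove in Theorem
\ref{main} that, above degree $p+1$, \emph{transgressive classes of odd degree
vanish on spheres, and at most $r(x)$ transgressive classes are independent on
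spheres}. The body is assumed to be connected, and $x$ is any one of its points.
Nothing is assumed about the holonomy, nor about compactness, regularity or
integrability of $\cF$. In particular, the canonical class of example (3)
vanishes on spheres whenever $p$ is odd.

\npa In example (4) we remove the restriction on the base: \emph{the 3-class is
always zero} (Theorem \ref{poisson}). So the Poisson sigma model has a global
Lagrangian on every Hamiltonian Q-bundle. This is not explained by a splitting of
$\R\to C^\infty(P)\to C^\infty(P)/\R$, since already for non-compact symplectic
$P$ there is none \cite{ILM}. We prove the vanishing for a finer obstruction
with values in the Casimir functions, and deduce that every Hamiltonian Poisson
fibration carries a coupling Dirac structure.

For $p\ge2$ the canonical class can be non-zero, and we do not determine it on
non-spherical cycles. Nor do we describe the whole ring of characteristic
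classes over an arbitrary base.

\npa Let us comment on earlier work. The relation between characteristic classes
and AKSZ models has been developed further in \cite{FRS,BGS}; we know of no
general finiteness or vanishing theorem for the classes. Our tools have
the following origins. Deforming flat fields by gauge flows is standard in the
integration of Lie algebroids and Q-manifolds \cite{BZ,SS}. Isotropy
$L_\infty$-algebras appear in \cite{LLS}, and Lemma \ref{isotropy} is a version of
Henriques' computation of the homotopy groups of their integrations \cite{He}.
The bound itself comes from the work of F\'elix and Halperin on Gottlieb groups
\cite{Go,FH}.

For closed symplectic fibers, coupling forms are due to Guillemin, Lerman and
Sternberg \cite{GLS}. The use of powers of the symplectic class to kill a
differential, in Lemma \ref{exact}, is taken from Lalonde and McDuff \cite{LM}.
For Poisson fibers, Wade \cite{Wa} and Brahic and Fernandes \cite{BF} construct
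couplings from Hamiltonian actions with a moment map, and \cite{BF} characterizes
the existence of a coupling in terms of the action of the holonomy groups. We do
not assume a moment map for the structure group.

\npa Section 2 bounds the periods of flat fields on spheres. Section 3 identifies
characteristic numbers with such periods. Section 4 treats Poisson fibers.
Section 5 contains consequences, and examples which show that the statements
are sharp.

\section{Flat fields and their periods}

\npa Let $\cF$ be a Qp-manifold with body $B$. Its functions of degree one are the
sections of a vector bundle $A^*\to B$. The formula $Qg=\rho^*\md g$, for
$g\in C^\infty(B)$, defines the anchor $\rho\colon A\to TB$. A vector field $Y$ of
degree $-1$ acts on functions of degree one by a section $s$ of $A$, and every
section arises in this way. The degree zero field $[Q,Y]$ induces $\rho(s)$ on $B$.
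Since
$$[[Q,Y],[Q,Y']]=[Q,[[Q,Y],Y']]\;,$$
the module $\rho(\Gamma(A))$ is involutive. It is locally finitely generated, so by
Hermann's theorem $B$ is partitioned into leaves $O$ with $TO=\rho(A|_O)$.

Fix $x\in B$. The functions on $B$ vanishing at $x$, together with their images
under $Q$, generate a $Q$-stable ideal. It cuts out a Qp-manifold $\cF_x$ whose
body is a point. Thus $\cF_x$ is a graded vector space $V_1\oplus\dots\oplus V_p$,
with $V_1=\ker\rho_x$. We denote the linear part of $Q$ by
$\ell\colon V_{j+1}\to V_j$ and put $\g_x=V_1/\ell V_2$. The equation $Q^2=0$ shows
that $\Lambda\g_x^*$ is a differential subalgebra of $C^\infty(\cF_x)$. Hence
$\g_x$ is a Lie algebra, and $\cF_x\to\g_x[1]$ is a Q-morphism. This defines the
terms in (\ref{r}).

\npa A \emph{field} on a manifold $\Sigma$ is a degree preserving map
$a\colon T[1]\Sigma\to\cF$. It is \emph{flat} if it is a Q-morphism. The
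\emph{zero field at $x$} has constant body map $x$ and annihilates all functions
of positive degree. A flat field with constant body map $x$ takes values in
$\cF_x$. If $\Sigma$ is closed and oriented of dimension $k$, a flat field has the
period functional
$$\per(a)\in H^k(\cF,Q)^*\;,\qquad \per(a)(\theta)=\int_\Sigma a^*\theta\;.$$

We also regard fields as sections of $T[1]\Sigma\times\cF$. Let $Y_t$,
$t\in[0,1]$, be vertical vector fields of degree $-1$ on this product. The flow
of $[Q,Y_t]$ exists as soon as the induced flow on the body does. Indeed, the
coordinates of degree $j>0$ obey affine differential equations whose coefficients
depend only on coordinates of lower degree. We call it a \emph{gauge flow}.

\begin{lemma}\label{moving}
(i) Gauge flows preserve flatness and period functionals.

\noindent (ii) Let $\Sigma$ be compact, possibly with boundary, let $O$ be a leaf,
and let $b_t\colon\Sigma\to O$ be a smooth homotopy. Any flat field with body map
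$b_0$ is carried by a gauge flow to a flat field with body map $b_1$.
\end{lemma}

\proof (i) The flow consists of vertical Q-automorphisms, since $[Q,Y_t]$ is
vertical and commutes with $Q$. If $Q\theta=0$, then
$\partial_t\,a_t^*\theta=a_t^*(QY_t\theta)=\md\,a_t^*(Y_t\theta)$.

(ii) Using a splitting of $\rho\colon A|_O\to TO$, lift $\partial_tb_t$ to a section
of $A$ along the homotopy. The graph of the homotopy is a compact submanifold of
$[0,1]\times\Sigma\times B$. So the lift extends to a compactly supported section
$s$ of the pull-back of $A$. Choose $Y_t$ inducing $s$. The body of $[Q,Y_t]$ is
complete, and the curves $t\mapsto b_t(\sigma)$ are among its integral curves.
$\square$

\npa From now on $O$ is the leaf through $x$, and $k>p$; in particular $k\ge2$. A
fiber bundle over $S^{k+1}$ with fiber $O$ determines the element
$\partial[S^{k+1}]\in\pi_k(O,x)$, where $\partial$ is the connecting homomorphism.
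Let $\Gamma_k\subset\pi_k(O,x)$ be the subgroup generated by all these elements.

\begin{deff}
The \emph{period group} $\Pi_k\subset H^k(\cF,Q)^*$ is the subgroup generated by
the functionals $\per(a)$, where $a$ is a flat field on $S^k$ whose body is a
smooth based map $S^k\to O$ representing an element of $\Gamma_k$.
\end{deff}

\begin{theorem}\label{periods}
For $k>p$ one has $\rk\Pi_k\le\rk\Gamma_k+\rk\pi_k(G_x)$. Moreover, $\Pi_k=0$ if
$k$ is even, and
$$\sum_{k>p}\rk\Pi_k\le r(x)\;.$$
If $\pi_k(O)$ is finitely generated, then so is $\Pi_k$.
\end{theorem}

The proof rests on two lemmas, one for the isotropy and one for the leaf. A flat
field $a$ on $S^k$ with values in $\cF_x$ projects to a flat $\g_x$-valued 1-form.
As $S^k$ is simply connected, this form is $u^{-1}\md u$ for a unique based map
$u\colon S^k\to G_x$.

\begin{lemma}\label{isotropy}
If $k>p$ and $u$ is null-homotopic, then $\per(a)=0$.
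\end{lemma}

\proof We carry $a$ to the zero field by gauge flows in $\cF_x$. Write
$a_j\in\Omega^j(S^k,V_j)$ for its components. Flatness reads
\begin{equation}\label{flat}
\md a_j=\ell a_{j+1}+(\mbox{products }a_{j_1}\cdots a_{j_n},\ n\ge2,\
\textstyle\sum j_s=j+1)\;.
\end{equation}
Forms $\e_j\in\Omega^{j-1}(S^k,V_j)$ define a vertical vector field
$Y=\e^\alpha\partial/\partial\xi^\alpha$, where the $\xi^\alpha$ are linear
coordinates on $\cF_x$. Its gauge flow is
\begin{equation}\label{flow}
\partial_ta_j=\md\e_j+\ell\e_{j+1}+(\mbox{products }\e_i\,a_{j_1}\cdots a_{j_n},\
n\ge1,\ i+\textstyle\sum j_s=j+1)\;.
\end{equation}

Choose a smooth homotopy $u_t$ from $u$ to a constant, and let $\e_1$ be a lift of
$u_t^{-1}\partial_tu_t$ to $V_1$. The projection of the flow to $\g_x[1]$ is
$u_t^{-1}\md u_t$. So we may assume that $a_1=\ell\gamma$ with
$\gamma\in\Omega^1(S^k,V_2)$. The flow with the single parameter $\e_2=-\gamma$
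then makes $a_1$ zero.

Suppose that $a_1=\dots=a_{j-1}=0$, where $2\le j\le p$. Since $2j>j+1$, all
products vanish in the equations (\ref{flat}) with indices $j-1$ and $j$. Thus
$\ell a_j=0$ and $\md a_j=\ell a_{j+1}$. In other words, $a_j$ defines a closed
form with values in $\ker\ell/\mathrm{im}\,\ell$. This form is exact, because
$0<j<k$. Hence
$$a_j=\md\beta+\ell\gamma\;,\qquad \beta\in\Omega^{j-1}(S^k,V_j),\quad
\ell\beta=0,\quad\gamma\in\Omega^j(S^k,V_{j+1})\;.$$
Take $\e_j=-\beta$, $\e_{j+1}=-\gamma$, and all other parameters zero. By
(\ref{flow}), the components $a_1,\dots,a_{j-1}$ stay zero and
$\partial_ta_j=-\md\beta-\ell\gamma$. So $a_j=0$ at time one. By induction we
reach the zero field, and Lemma \ref{moving}(i) applies. $\square$

\vskip2mm The second lemma is the theorem of F\'elix and Halperin on Gottlieb
groups. We recall how it follows from their mapping theorem (\cite{FH}; for the
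form without finite type assumptions see \cite[Theorem 28.6]{FHT}). The latter
says that \emph{if a map $X'\to X$ of simply connected spaces is injective on
rational homotopy groups, then $\cat_0X'\le\cat_0X$}. Here $\cat_0$ is the rational
Lusternik-Schnirelmann category. It is bounded below by the rational cup length,
and above by $n/2$ for a simply connected complex of dimension $n$.

\begin{lemma}\label{gottlieb}
The group $\Gamma_k$ is torsion for even $k\ge2$, and
$\sum_{k\ge2}\rk\Gamma_k\le\frac12\dim O$.
\end{lemma}

\proof Let $X$ be the universal cover of $O$. Given a bundle over $S^{k+1}$ with
fiber $O$, the universal cover of its total space is a bundle with fiber $X$ and
the same element $\partial[S^{k+1}]\in\pi_k(X)=\pi_k(O)$. Its holonomy is a map
$\Omega S^{k+1}\times X\to X$. This map restricts to the identity of $X$, and to
$\partial[S^{k+1}]$ on $S^k\subset\Omega S^{k+1}$.

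For even $k$ the space $\Omega S^{k+1}$ is rationally $K(\Q,k)$, which has infinite
cup length. By the mapping theorem, $\partial[S^{k+1}]$ has finite order. Now take
$s$ linearly independent elements of this kind, of odd degrees $k_1,\dots,k_s$.
Composing the maps $S^{k_i}\times X\to X$ gives a map
$S^{k_1}\times\dots\times S^{k_s}\to X$ which is injective on rational homotopy
groups. Hence $s\le\cat_0X\le\frac12\dim O$. $\square$

\proofof{periods}%
Flat fields on $S^k$ based at $x$ can be added and subtracted. Given finitely many
of them, pull them back by smooth maps $S^k\to S^k$ of degree $\pm1$ which are
constant, with value the base point, outside disjoint closed discs. The
pull-backs equal the zero field at $x$ outside these discs, so they patch to a
single flat field. Under this operation the period functionals add, and so do the
classes of the body maps in $\pi_k(O,x)$. For fields in $\cF_x$ the classes
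$[u]\in\pi_k(G_x)$ add as well.

Let $\Pi_k^0$ be the group generated by the period functionals of flat fields on
$S^k$ with values in $\cF_x$. By the above and Lemma \ref{isotropy}, it is a
quotient of a subgroup of $\pi_k(G_x)$.

Let $Z$ be the free abelian group on the fields entering the definition of
$\Pi_k$, and let $b\colon Z\to\Gamma_k$ record the class of the body map. An
element of $\ker b$ is realized by one flat field with null-homotopic body map.
Lemma \ref{moving} moves this field into $\cF_x$ without changing its periods. So
$\per(\ker b)\subset\Pi_k^0$, while $\Pi_k/\per(\ker b)$ is a quotient of a
subgroup of $\Gamma_k$. This gives the first inequality. It also gives the last
assertion, because $\pi_k(G_x)$ is finitely generated.

Finally, $G_x$ is rationally a product of $\rk K_x$ spheres of odd dimensions, and
$\Pi_k$ is torsion free. The remaining assertions now follow from Lemma
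\ref{gottlieb}. $\square$

\section{Characteristic classes on spheres}

\npa\label{recall} We recall the construction of \cite{KS}. The Weil algebra of
$\cF$ is $\Omega(\cF)=C^\infty(T[1]\cF)$, with its total degree and the
differential $Q_T=\md+\cL_Q$. A field $\gf$ on $\Sigma$ induces a morphism of
differential algebras, its field strength
$$f^*\colon\Omega(\cF)\to\Omega(\Sigma)\;,\qquad f^*h=\gf^*h\;,\qquad
f^*\md h=\md\gf^*h-\gf^*Qh\;.$$
If $\gf$ is flat, then $f^*$ annihilates the ideal $\Omega^+(\cF)$ generated by
the elements $\md h$.

A Q-bundle is a Q-morphism $\pi\colon\cM\to T[1]N$ with an atlas of local
trivializations $T[1]U_i\times\cF$. A \emph{gauge field along} a smooth map
$\kappa\colon\Sigma\to N$ is a degree preserving map
$\gf\colon T[1]\Sigma\to\cM$ with $\pi\circ\gf=\kappa_*$. For $\kappa=\mathrm{id}$
we simply speak of a gauge field. In the atlas, $\gf$ is a collection of local
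fields with field strengths $f_i$.

We say that the bundle \emph{admits} a cocycle $\eta\in\Omega(\cF)$ if, for all
$\kappa$ and $\gf$, the forms $f_i^*\eta$ agree on overlaps. They then define a
closed form $\eta(\gf)$ on $\Sigma$. The main theorem of \cite{KS}, applied to
pull-back bundles, shows that this is the case whenever $\eta$ is basic for the
holonomy algebra. We need no other property of the holonomy.

\begin{deff}
A cocycle $\eta$ of degree $k+1$ is \emph{transgressive} if
$\eta\in\Omega^+(\cF)$ and $\eta=Q_T\alpha$ for some $\alpha\in\Omega(\cF)$. The
function component $\theta$ of $\alpha$ then satisfies $Q\theta=0$. We call it a
\emph{transgression} of $\eta$.
\end{deff}

\noindent Since $Q_T$ is conjugate to $\md$ \cite{KS}, the Weil algebra computes the
de Rham cohomology of $B$. Thus the second condition is automatic if
$H^{k+1}(B,\R)=0$.

\begin{theorem}\label{main}
Let $\cF$ be a Qp-manifold with connected body $B$, let $x\in B$, and let $k>p$.
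For every Q-bundle over $S^{k+1}$ with fiber $\cF$ there is an element
$\lambda\in\Pi_k$ such that
\begin{equation}\label{number}
\int_{S^{k+1}}\eta(\gf)=\lambda(\theta)
\end{equation}
for all gauge fields $\gf$ and all admitted transgressive cocycles $\eta$ of degree
$k+1$, where $\theta$ is a transgression of $\eta$. Consequently:

\noindent (i) These numbers vanish if the degree $k+1$ is odd.

\noindent (ii) Let $\eta_1,\dots,\eta_s$ be transgressive of degrees greater than
$p+1$. Let the bundle and the gauge field vary, over spheres of all dimensions.
Then the vectors $\bigl(\int\eta_1(\gf),\dots,\int\eta_s(\gf)\bigr)\in\R^s$
generate a group of rank at most $r(x)$. In particular, at most $r(x)$ of the
classes are linearly independent on spheres.
\end{theorem}

\noindent In (ii) the integral of a form of the wrong degree is zero. To prepare the
proof, let $D$ be the closed disc of dimension $k+1$. Fix a smooth map
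$\kappa\colon D\to S^{k+1}$ of degree one which collapses $\partial D$ to the base
point $*$. Identify the fiber over $*$ with $\cF$ by a chart of the atlas.

\begin{lemma}\label{disc}
There is a flat gauge field $\psi$ along $\kappa$ whose restriction to
$\partial D=S^k$ is a flat field $a$ in $\cF$ with $\per(a)\in\Pi_k$.
\end{lemma}

\proof The total space $\cM$ is itself a Qp-manifold. Let $\hat O$ be its leaf
through the point $x$ of the fiber over $*$. Over a connected chart $U$, the leaves
of $T[1]U\times\cF$ are the products of $U$ with the leaves of $\cF$. So
$\hat O\to S^{k+1}$ is a fiber bundle whose fiber is a disjoint union of leaves of
$\cF$. The total space is connected and the base is simply connected. Hence the
fiber is connected, and equal to $O$.

Lift $\kappa$ to a smooth map $\hat\kappa\colon D\to\hat O$ which sends the base
point of $\partial D$ to $x$. Its restriction to $\partial D$ represents
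$\partial[S^{k+1}]\in\Gamma_k$. As $D$ is contractible, Lemma \ref{moving}(ii),
applied to $\cM$, carries the zero field at $x$ to a flat field
$\psi\colon T[1]D\to\cM$ with body map $\hat\kappa$.

A Q-morphism between shifted tangent bundles is the push-forward of its body map.
Therefore $\pi\circ\psi=\kappa_*$. Since $\kappa$ is constant on $\partial D$, the
restriction of $\psi$ to $\partial D$ takes values in the fiber over $*$.
$\square$

\proofof{main}%
Let $\psi$ and $a$ be as in the lemma, and put $\gf'=\gf\circ\kappa_*$. Both $\psi$
and $\gf'$ are gauge fields along $\kappa$. Their body maps are homotopic as
sections of the pull-back bundle, because $D$ is contractible and $B$ is connected.
Once a body map is fixed, the remaining components of a gauge field are, degree by
degree, sections of affine bundles. So there is a gauge field $\Psi$ on
$D\times[0,1]$, along $\kappa\circ\mathrm{pr}_D$, which restricts to $\gf'$ and to
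$\psi$ at the two ends.

We integrate the closed form $\eta(\Psi)$ over the boundary of $D\times[0,1]$. The
end $\gf'$ contributes $\int_{S^{k+1}}\eta(\gf)$. The end $\psi$ contributes zero,
because $\psi$ is flat and $\eta\in\Omega^+(\cF)$. On $\partial D\times[0,1]$ the
field $\Psi$ takes values in the single fiber $\cF$. There
$\eta(\Psi)=\md f^*\alpha$, where $f$ is the field strength of $\Psi$. On one
boundary sphere of this cylinder $\Psi$ is a zero field, so $f^*\alpha=0$. On the
other it is the flat field $a$, so $f^*\alpha=a^*\theta$. By Stokes' theorem,
$$\int_{S^{k+1}}\eta(\gf)=\pm\int_{S^k}a^*\theta\;,$$
with a sign depending only on the orientations. This is (\ref{number}) with
$\lambda=\pm\per(a)$.

Statement (i) holds because $\Pi_k=0$ for even $k$. The vectors in (ii) lie in
the image of a homomorphism $\bigoplus_{k>p}\Pi_k\to\R^s$, whose source has rank at
most $r(x)$ by Theorem \ref{periods}. $\square$

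\section{Hamiltonian Poisson fibrations}

\npa Let $P$ be a Poisson manifold, and let $\Cas$ be its space of Casimir
functions. On a symplectic leaf $(S,\sigma)$ we use the convention
$\iota_{X_h}\sigma=\md h$. Let $h\in C^\infty([0,1]\times U\times P)$, and assume
that the fiberwise Hamiltonian flow $g^t$ of $h_t$ on $U\times P$ exists up to time
one. We call $g=g^1$ a \emph{Hamiltonian transformation}. A \emph{Hamiltonian
Poisson fibration} is a fiber bundle $\pi\colon M\to N$ with an atlas whose
transition functions $g_{ij}$ are of this kind. We may assume that $N$ is connected
and that the cover $\{U_i\}$ is good.

The PQ-manifold $T^*[1]P$ has coordinates $x^\mu,p_\mu$ and the symplectic form
$\omega=\md\alpha$, where $\alpha=p_\mu\md x^\mu$. Its field $Q$ is Hamiltonian,
with the Poisson bivector $\Theta$ as Hamiltonian. As shown in \cite{KS},
$$\omega=Q_T\hat\alpha\;,\qquad\hat\alpha=\alpha\pm\Theta\;,$$
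and $L(\gf)=f^*\hat\alpha$ is the Lagrangian of the Poisson sigma model. Put
$Y_h=\pm\partial_\mu h\,\partial/\partial p_\mu$, the sign being chosen so that
$[Q,Y_h]$ induces $X_h$ on the body. A Q-bundle with fiber $T^*[1]P$ is
\emph{Hamiltonian} if its transition functions are time-one maps of gauge flows of
the form $[Q,Y_{h_t}]$. This includes the bundles considered in \cite{KS}. The body
of such a bundle is a Hamiltonian Poisson fibration.

A Dirac structure on $M$ is a \emph{coupling} \cite{Wa,BF} if it meets
$\mathrm{Vert}\oplus\mathrm{Vert}^0$ trivially and induces the given Poisson
structure on the fibers. Here $\mathrm{Vert}=\ker\pi_*$, and $\mathrm{Vert}^0$ is
its annihilator.

\begin{theorem}\label{poisson}
Let $P$ be any finite-dimensional Poisson manifold, and let $N$ be any manifold.

\noindent (i) Every Hamiltonian Poisson fibration over $N$ with fiber $P$ carries a
coupling Dirac structure.

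\noindent (ii) Let $P$ be connected. For every Hamiltonian Q-bundle over $N$ with
fiber $T^*[1]P$, and every gauge field $\gf$, the characteristic class
$[\omega(\gf)]\in H^3(N,\R)$ is zero. More precisely, the local Lagrangians
$L(\gf_i)$ can be corrected by exact forms so that they glue to a global 2-form.
\end{theorem}

\npa\label{obstruction} We first construct the obstruction. Call a 1-form on $M$
\emph{horizontal} if it annihilates $\mathrm{Vert}$. To a Hamiltonian transformation
we attach the horizontal form
\begin{equation}\label{K}
K=\int_0^1(g^t)^*\md_Uh_t\;\md t\;.
\end{equation}
On $U\times S$ one has
$\partial_t(g^t)^*\sigma=(g^t)^*\md\,\md_Sh_t=-(g^t)^*\md\,\md_Uh_t$. Hence
$g^*\sigma=\sigma-\md K$.

Hamiltonian transformations preserve each leaf $S$ and each Casimir function. So
$S$ defines a subbundle $M_S\to N$, and $\Cas$ is canonically the space of Casimir
functions of every fiber. Let $\sigma_i$ be the pull-back of $\sigma$ to
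$M_S|_{U_i}$ by the $i$-th chart. For $i<j$ let $K_{ij}$ be the form (\ref{K}) of
$g_{ij}$, transported to $M$ by the $j$-th chart, and put $K_{ji}=-K_{ij}$. Then
$$\sigma_j-\sigma_i=\md K_{ij}\qquad\mbox{on }M_S\;.$$
It follows that the horizontal form $c_{ijk}=K_{ij}+K_{jk}+K_{ki}$ is closed on
every $M_S$. Therefore its coefficients are constant along the leaves, and
$c_{ijk}$ is a closed $\Cas$-valued 1-form on $U_i\cap U_j\cap U_k$. Here
$\Cas$-valued forms are understood to be smooth on the product with $P$, and
their differential is taken along $N$.

Choose a partition of unity $\chi_k$, and put $H_i=\sum_k\chi_kK_{ki}$ and
$\nu_{ij}=\sum_k\chi_kc_{kij}$. Then
\begin{equation}\label{split}
K_{ij}=H_j-H_i+\nu_{ij}\;.
\end{equation}
The forms $\md\nu_{ij}$ constitute a \v Cech cocycle, because the $c_{ijk}$ are
closed. So $\md\nu_{ij}=B_j-B_i$ with $B_i\in\Omega^2(U_i,\Cas)$. We obtain a closed
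form $C=\md B_i\in\Omega^3(N,\Cas)$. On each $M_S$ we also obtain a global 2-form
\begin{equation}\label{Omega}
\Omega=\sigma_i-\md H_i-B_i\;,\qquad\md\Omega=-\pi^*C_S\;,
\end{equation}
where $C_S\in\Omega^3(N)$ is the value of $C$ on the leaf $S$.

\begin{lemma}\label{exact}
The form $C$ is exact in $\Omega^\bullet(N,\Cas)$.
\end{lemma}

\proof The sheaves of $\Cas$-valued forms are a fine resolution of the constant
sheaf $\Cas$, since the homotopy operator of the Poincar\'e lemma acts only on the
variables of $N$. Thus $[C]\in\mathrm{Hom}(H_3(N,\R),\Cas)$, and it suffices to
show that $[C_S]=0$ for each leaf $S$.

The idea is to make the base simply connected. Triangulate $N$ so finely that
every edge $e$ lies in some chart $U_{i(e)}$, and choose a chart $U_{i(v)}$ at each
vertex $v$. Let $N_1$ be the 1-skeleton. For an edge $e=[v,w]$, the diffeomorphisms
$g_{i(e)i(v)}(v)$ and $g_{i(e)i(w)}(w)$ of $P$ are both joined to the identity by
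Hamiltonian isotopies. So they are joined to each other by such an isotopy
$\gamma_e$. Over $e$ we modify the chart $i(e)$ by $\gamma_e$. The modified charts
agree at the vertices and give a trivialization $M_S|_{N_1}\cong N_1\times S$.

We claim that in this trivialization
\begin{equation}\label{skeleton}
[\Omega]=\mathrm{pr}_S^*[\sigma]\in H^2(N_1\times S,\R)\;.
\end{equation}
We have $H_2(N_1\times S)=H_2(S)\oplus(H_1(N_1)\otimes H_1(S))$. On the first
summand the two classes agree. For the second it is enough to check that $\Omega$
integrates to zero over each cylinder $e\times l$, where $l$ is a loop in $S$. Use
(\ref{Omega}) with $i=i(e)$. The term $\sigma_i$ gives the flux of $\gamma_e$
through $l$, which is zero because $\gamma_e$ is Hamiltonian. The term $\md H_i$
gives integrals of a horizontal form over two vertical loops. The term $B_i$ is
pulled back from the base. This proves (\ref{skeleton}).

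Attach the cone $CN_1$ to $N$ along $N_1$, and extend $M_S$ over it as the product
$CN_1\times S$. We get a bundle $\pi'\colon M'\to N'$ with fiber $S$. Its base is
simply connected, since $N'\simeq N/N_1$. By (\ref{Omega}), the pair $(C_S,\Omega)$
defines a class in the third cohomology of the mapping cone of $M_S\to N$. The
class $[\sigma]$ defines one for $CN_1\times S\to CN_1$. By (\ref{skeleton}) the two
agree over $N_1$, so by Mayer-Vietoris they come from a class for $\pi'$. This
means that $[\sigma]\in H^2(S)$ is transgressive for $\pi'$, with a transgression
$c'\in H^3(N',\R)$ which restricts to $\pm[C_S]$ on $N$.

In the Serre spectral sequence of $\pi'$ the column $E_2^{1,\bullet}$ vanishes.
Hence $E_3^{3,q}$ is a subspace of $H^3(N',H^q(S))$. As $S$ is finite-dimensional,
there is a least $n\ge1$ with $[\sigma]^n=0$. Then
$$0=d_3\bigl([\sigma]^n\bigr)=n\,c'\otimes[\sigma]^{n-1}\;,\qquad
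[\sigma]^{n-1}\ne0\;.$$
Therefore $c'=0$, and so $[C_S]=0$. $\square$

\begin{lemma}\label{variation}
Let $\gf_t$ be the gauge flow generated by $Y_{h_t}$ of a field $\gf$ on $U$. Let
$X\colon U\to U\times P$ be the body of $\gf$. Then
$L(\gf_1)-L(\gf)=\pm\md(X^*K)$, with $K$ as in (\ref{K}) and a universal sign.
\end{lemma}

\proof First let $h\in C^\infty(P)$, and write $Y=Y_h$. The fields $Y$ and $[Q,Y]$
preserve $\omega$, and $[Q,Y]$ also preserves $\alpha$ and $\Theta$. Since
$[Q_T,\cL_Y]=\cL_{[Q,Y]}$, it follows that $\cL_Y\hat\alpha$ is $Q_T$-closed. Its
1-form component is $\pm\md h$. Hence it differs from $\pm Q_Th$ by a function of
degree one with zero differential, that is,
\begin{equation}\label{LY}
\cL_Y\hat\alpha=\pm Q_Th\;.
\end{equation}

Now let $h$ depend on $U$ and $t$, and regard $\gf_t$ as a section of
$T[1]U\times T^*[1]P$. We use two facts from \cite[Section 3]{KS}: one has
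$\partial_tf_t^*=f_t^*\cL_{[Q,Y]}$, and $f_t^*$ annihilates the ideal $\cI$
generated by the differentials of functions on $T[1]U$. Modulo $\cI$, the operator
$\cL_Y$ acts fiberwise. Thus $f_t^*\cL_Y\omega=0$, and (\ref{LY}) gives
$$f_t^*\cL_Y\hat\alpha=\pm\bigl(\md(X_t^*h_t)-X_t^*\md_Uh_t\bigr)\;,\qquad
X_t=g^t\circ X\;.$$
Therefore
$$\partial_tL(\gf_t)=\md f_t^*\cL_Y\hat\alpha+f_t^*\cL_Y\omega
=\mp\md\bigl(X^*(g^t)^*\md_Uh_t\bigr)\;.$$
Integration over $t$ completes the proof. $\square$

\proofof{poisson}%
(i) By Lemma \ref{exact}, we can subtract a global $\Cas$-valued 2-form from the
$B_i$ so that they become closed. Then $B_i=\md\beta_i$ with
$\beta_i\in\Omega^1(U_i,\Cas)$. Put $H_i'=H_i+\beta_i$, a horizontal 1-form on
$M|_{U_i}$. By (\ref{Omega}), the forms $\sigma_i-\md H_i'$ glue on every $M_S$.

On $U_i\times P$ consider the product Dirac structure, whose presymplectic leaves
are $(U_i\times S,\sigma_i)$. Its gauge transform by a closed 2-form is again a
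Dirac structure. So there is one with leaves $(U_i\times S,\sigma_i-\md H_i')$. A
Dirac structure is determined by its presymplectic leaves, so these structures
glue over $N$. The form $\md H_i'$ vanishes on pairs of vertical vectors. Hence
the result, like the product structure, meets
$\mathrm{Vert}\oplus\mathrm{Vert}^0$ trivially and induces the given structure on
the fibers.

(ii) We may assume that $\dim N\ge2$. By Lemma \ref{variation}, every locally
defined gauge field with body section $X$ satisfies
\begin{equation}\label{Lij}
L(\gf_j)-L(\gf_i)=\varepsilon\,\md(X^*K_{ij})\;,\qquad\varepsilon=\pm1\;.
\end{equation}
On triple overlaps this gives $X^*\md c_{ijk}=0$, where $c_{ijk}$ is now viewed as a
1-form on $M$. Every local section $X$ of $M$ is the body of a local gauge field,
and the 2-planes tangent to local sections are dense among all 2-planes. So
$\md c_{ijk}=0$ on $M$. As $P$ is connected, the coefficients of $c_{ijk}$ are
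constant along the whole fiber.

Consequently $\nu_{ij}$, $B_i$ and $C$ can be taken real-valued. By Lemma
\ref{exact}, evaluated on one leaf, $C$ is exact. So the forms $\beta_i$ of part
(i) can be taken real-valued too. Then (\ref{split}) gives
$\md K_{ij}=\md H_j'-\md H_i'$ on $M$ itself. By (\ref{Lij}), the forms
$$L(\gf_i)-\varepsilon\,\md(X^*H_i')$$
glue to a global 2-form on $N$. Its differential is $\omega(\gf)$. $\square$

\section{Some applications}

\npa Let $(\cF,\omega)$ be a PQ-manifold of degree $p$ with connected body, and let
$\Theta$ be the Hamiltonian of $Q$. By \cite[Section 4]{KS}, the form $\omega$ is
basic for Hamiltonian holonomy, and it is transgressive with
$\theta=\pm\Theta/p$. Its total degree is $p+2$, so Theorem \ref{main} applies with
$k=p+1$.

\begin{corollary}
Consider the canonical class of Q-bundles with fiber $\cF$ and Hamiltonian
holonomy.

\noindent (i) If $p$ is odd, the class vanishes on all spherical cycles. In
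particular it is zero over every $\frac{p+1}2$-connected base.

\noindent (ii) If $p$ is even, its values on spherical cycles, for all bundles
together, generate a subgroup of $\R$ of rank at most $\min_xr(x)$. This subgroup
is finitely generated if $\pi_{p+1}(O)$ is finitely generated for at least one
leaf $O$.
\end{corollary}

\proof Pull the bundle and the gauge field back to a sphere, and apply Theorems
\ref{main} and \ref{periods}. For a $c$-connected space with $c\ge1$, the rational
Hurewicz map is onto in degrees up to $2c+1$. $\square$

\vskip2mm For the Courant sigma model, $p=2$, this means that the instanton numbers
on $S^4$ form a group of finite rank, although the structure group is
infinite-dimensional. One leaf can also force all spherical numbers to vanish. If
$\cF$ is any Qp-manifold with connected body, and some leaf is aspherical with
solvable isotropy, then $\Pi_k=0$ for all $k>p$ by Theorem \ref{periods}.

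\npa The bounds of Theorem \ref{main} are attained. For $\cF=\g[1]$, with $\g$
compact and semisimple, $r(x)=\rk\g$ is the number of independent classes on
spheres. To see that the leaf term is also sharp, take $\g=\mathfrak{su}(2)^s$ and
let $\cF$ be the action algebroid of the coadjoint representation. A generic leaf
is $(S^2)^s$ with abelian isotropy, so $r(x)=s+0$. Principal $SU(2)^s$-bundles over
$S^4$ have associated Q-bundles with fiber $\cF$. A connection, together with the
zero section, is a gauge field. The $s$ second Chern classes are independent.

The condition $k>p$ is needed as well. In example (2) of paragraph \ref{examples},
every real number occurs on $S^{p+1}$, whatever the parity of $p$.

\npa Theorem \ref{poisson}(ii) has no analogue for $p\ge2$. Take
$\cF=\R[1]\times\R[p-1]$ with coordinates $a,b$, with $Q=0$ and
$\omega=\md a\,\md b$. The two constant vector fields are Hamiltonian, and their
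gauge flows add exact forms to $a$ and $b$. Given closed forms $F$ and $H$ on $N$ of
degrees $2$ and $p$, local primitives on a good cover define a Q-bundle and a gauge
field with $\omega(\gf)=\pm F\wedge H$. On $S^2\times S^p$ this can be non-zero.
Thus $p=1$ is the only degree in which the canonical class vanishes for all fibers
and all bases.

For $p=1$ the holonomy has to be Hamiltonian, and not just locally Hamiltonian. Let
$P=S^1$ with the zero bracket, and let the holonomy be generated by the translation
of the fibers of $T^*[1]S^1$. A gauge field consists of a map $X\colon N\to S^1$
and local primitives of a closed 2-form $F$. Then
$\omega(\gf)=\pm X^*\md x\wedge F$, which can be non-zero on $S^1\times S^2$.

\npa Finally, Theorem \ref{poisson}(i) extends Thurston's construction of
symplectic forms on fibrations \cite{Th,GLS} to arbitrary closed Poisson fibers.

\begin{corollary}
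Let $M\to N$ be a Hamiltonian Poisson fibration with closed fiber $P$ over a closed
symplectic manifold $(N,\sigma_N)$. Then $M$ has a Poisson structure whose
symplectic leaves are the subbundles $M_S$ and which induces the given Poisson
structure on every fiber.
\end{corollary}

\proof Gauge transform the coupling Dirac structure by $t\,\pi^*\sigma_N$. The
leafwise form is $\sigma_i-\md H_i'+t\,\pi^*\sigma_N$, and it is non-degenerate on
the fibers of $M_S$. The orthogonal complement of these fibers does not depend on
$t$ and projects isomorphically onto $TN$. On this complement the form equals
$R+t\,\sigma_N$, where in a chart
$$R=-\md_UH_i'\pm\tfrac12\{H_i',H_i'\}\;.$$
Thus $R$ is a smooth section of $\pi^*\Lambda^2T^*N$ over the compact manifold
$M$. For large $t$ the leafwise form is non-degenerate everywhere, so the Dirac
structure is the graph of a Poisson bivector. $\square$

\end{document}
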